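\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{myrule}{Rule}

\newcommand{\alg}{\textsc{Light}}
\newcommand{\lp}{\mathrm{lp}}

\title{A $1.5\beta$-Approximation Algorithm for the Traveling Salesman Problem\\ with Mildly Relaxed Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\beta$-TSP, the edge weights of a complete graph satisfy $c(uw)\le\beta(c(uv)+c(vw))$ for all vertices $u,v,w$. M\"omke conjectured that the problem has a $1.5\beta$-approximation algorithm for every $\beta\ge1$. We prove the conjecture for $1\le\beta\le1.195$. We also prove it for every $\beta$ when an optimal solution of the subtour LP with bipartite or subcubic support is given. On general instances our algorithm improves the best published ratio for all $1<\beta\le5$, for example from $4.5$ to $3.62$ at $\beta=2$. The algorithms are deterministic, and all bounds hold relative to the subtour LP.
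\end{abstract}

\section{Introduction}

The traveling salesman problem asks for a Hamiltonian tour of minimum weight in a complete graph. For metric weights, Christofides' algorithm~\cite{Chr76} adds a matching to a spanning tree and shortcuts the resulting Eulerian graph. Its ratio is $1.5$, even relative to the subtour LP~\cite{Wol80,SW90}. Karlin, Klein, and Oveis Gharan~\cite{KKO21} lowered the ratio by about $10^{-36}$, and Gurvits, Klein, and Leake~\cite{GKL24} raised this gain to about $10^{-34}$.

In $\beta$-TSP, for a rational parameter $\beta\ge1$, the weights $c\colon E(G)\to\mathbb{Q}_{\ge0}$ only have to satisfy
\[
c(uw)\le\beta\,(c(uv)+c(vw))\qquad\text{for all }u,v,w\in V(G).
\]
Squared distances in a metric space, for instance, satisfy this with $\beta=2$. A shortcut may now multiply the weight of the edges it replaces by $\beta$, and two nested shortcuts may multiply it by $\beta^2$.

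The first approximation ratios for $\beta$-TSP were $1.5\beta^2+0.5\beta$ by Andreae and Bandelt~\cite{AB95}, $\beta^2+\beta$ by Andreae~\cite{And01}, and $1.5\beta^2$ by B\"ockenhauer et al.~\cite{BHKSU02}. Bender and Chekuri~\cite{BC00} obtained $4\beta$ and showed that the ratio has to grow linearly in $\beta$ unless $\mathrm{P}=\mathrm{NP}$. M\"omke~\cite{Mom15} obtained $3\beta/4+3\beta^2/4$ by shortcutting an Eulerian graph of maximum degree four. The minimum of his bound and $4\beta$ is still the best published ratio (see, e.g., the account in~\cite{ZDHS26}). For recent progress on $\beta<1$, see~\cite{LSZ26}.

M\"omke conjectured that the ratio $1.5\beta$ is achievable. This is what Christofides' algorithm would give if no edge took part in more than one shortcut. None of the bounds above reaches it for any $\beta>1$.

\subsection{Results and Overview of Techniques}

Let $\lp$ denote the optimal value of the subtour LP, and let
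\[
\alpha(\beta)=\frac32+\frac{3(\beta-1)(2\beta+3)(4\beta^2+4\beta+5)}{16(2\beta^2+3\beta+4)} .
\]

\begin{theorem}\label{thm:main}
For every $\beta\ge1$, a deterministic polynomial time algorithm for $\beta$-TSP finds a tour of weight at most $\max\{1.5\beta,\alpha(\beta)\}\cdot\lp$. The maximum equals $1.5\beta$ whenever $(2\beta-1)(2\beta+1)^2\le16$, and in particular for $1\le\beta\le1.195$.
\end{theorem}

The ratio is smaller than $\min\{3\beta/4+3\beta^2/4,\,4\beta\}$ for all $1<\beta\le5$. Some values, rounded up, are as follows.
\begin{center}
\begin{tabular}{l|cccccc}
$\beta$ & $1.1$ & $1.195$ & $1.5$ & $2$ & $3$ & $5$\\\hline
\cite{BC00,Mom15} & $1.74$ & $1.97$ & $2.82$ & $4.50$ & $9.00$ & $20.00$\\
Theorem~\ref{thm:main} & $1.65$ & $1.80$ & $2.37$ & $3.62$ & $7.28$ & $19.17$
\end{tabular}
\end{center}

We do not settle the conjecture for general instances with larger $\beta$. We do obtain the conjectured bound for all $\beta$ on two classes of LP solutions.

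\begin{theorem}\label{thm:classes}
Let $\beta\ge1$. Given a feasible solution $x$ of the subtour LP whose support is bipartite or has maximum degree at most three, one can find a tour of weight at most $1.5\beta\cdot c(x)$ in polynomial time.
\end{theorem}

Like M\"omke, we shortcut a connected graph in which all degrees are two or four. For such graphs the factor $\beta^2$ cannot be avoided (Proposition~\ref{prop:limit}), so we pay for it with edges that are not shortcut at all. The difficulty is that the former edges may be much heavier than the latter. We deal with it in three steps.

First, we compute the graph so that the edges at degree-two vertices pay for the two \emph{lightest} edges at each degree-four vertex. For this we use the iterative relaxation of Singh and Lau~\cite{SL07} and Kir\'aly, Lau, and Singh~\cite{KLS12}, with an objective that changes whenever a constraint is dropped.

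Second, we give a shortcutting rule whose loss, compared with one shortcut per edge, occurs only at degree-four vertices that are not cut vertices. It combines M\"omke's orientation of the cycles of a cactus with a pairing of consecutive visits of an Euler tour. The pairing idea was used by An, Kleinberg, and Shmoys~\cite{AKS10} for the bottleneck asymmetric TSP.

Third, a greedy preprocessing step moves this loss from the heavy edges at a vertex to its two lightest edges, for which the first step has paid.

\section{Preliminaries}

Let $G=(V,E)$ be the input graph and let $n=|V|\ge3$. Other graphs may have parallel edges but no loops. We write $\delta(S)$ for the set of edges leaving $S$, with a subscript if we refer to a graph other than $G$. For $z\in\mathbb{R}^E$ let $z(A)=\sum_{e\in A}z_e$ and $c(z)=\sum_e c(e)z_e$. We identify multisets of edges with their multiplicity vectors. We set $c(vv)=0$, so that the relaxed triangle inequality also holds when vertices coincide.

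The \emph{subtour LP} minimizes $c(x)$ subject to
\[
x\ge0,\qquad x(\delta(v))=2\quad(v\in V),\qquad x(\delta(S))\ge2\quad(\emptyset\ne S\subsetneq V).
\]
It is solvable in polynomial time, and $\lp$ is at most the weight of an optimal tour. The \emph{support} of $x$ is the graph formed by the edges with $x_e>0$.

Fix a vertex $v_1$. A \emph{$1$-tree} consists of two distinct edges at $v_1$ and a spanning tree on the other vertices. The $1$-trees are the bases of a matroid on $E$. If $r$ is its rank function, their convex hull is
\[
P=\{z\ge0 : z(E)=n,\ z(A)\le r(A)\text{ for all }A\subseteq E\},
\]
and $P$ contains every feasible solution of the subtour LP~\cite{HK70}. We use the following standard facts (see~\cite{Sch03}, and~\cite{KLS12} for (b)).

\begin{enumerate}
\item[(a)] One can find an optimal extreme point of $P$ intersected with given linear equations in polynomial time.
\item[(b)] Let $z\in P$ have support $F$, and call $A\subseteq F$ \emph{tight} if $z(A)=r(A)$. The span of the incidence vectors of the tight sets is generated by a chain of nonempty tight sets.
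\item[(c)] The intersection of two matroid base polytopes is integral, and a common base of minimum weight can be found in polynomial time.
\item[(d)] A vector $y\ge0$ is a convex combination of perfect matchings if $y(\delta(v))=1$ for all $v$ and $y(\delta(S))\ge1$ for all sets $S$ of odd size. A perfect matching of minimum weight can be found in polynomial time.
\end{enumerate}

For a set $Q\subseteq V$ of even size, a \emph{$Q$-correction} is a multiset of edges in which every vertex of $Q$ has degree one and every other vertex has degree zero or two. These are essentially the $b$-matchings of~\cite{Mom15}. We need a version of Wolsey's bound~\cite{Wol80} for them that allows negative weights.

\begin{lemma}\label{lem:parity}
Let $x$ be feasible for the subtour LP, let $|Q|$ be even, and let $w\in\mathbb{Q}^E$. In polynomial time one can find a $Q$-correction $J$ that uses only edges of the support of $x$ and satisfies $w(J)\le w(x)/2$.
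\end{lemma}

\begin{proof}
Build an auxiliary graph with one copy of each vertex of $Q$ and two copies of each other vertex. Join two copies of the same vertex by an \emph{inner} edge of weight $0$ and $y$-value $1/2$. For each edge $uv$ of the support, join all copies of $u$ to all copies of $v$ by edges of weight $w(uv)$, and divide the $y$-value $x_{uv}/2$ equally among them. A perfect matching of this graph gives a $Q$-correction of the same weight, and $y$ has weight $w(x)/2$. It therefore suffices to check the conditions of~(d).

Every copy has $y$-degree one. Let $S$ be a set of copies of odd size, and let $A$ be the set of vertices all of whose copies lie in $S$. If two or more inner edges leave $S$, then $y(\delta(S))\ge1$. If no inner edge leaves $S$, then $|A\cap Q|$ is odd. Hence $\emptyset\ne A\ne V$ and $y(\delta(S))=x(\delta(A))/2\ge1$. If exactly one inner edge leaves $S$, say that of $v$, then
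\[
y(\delta(S))=\tfrac12+\tfrac14\bigl(x(\delta(A))+x(\delta(A\cup\{v\}))\bigr)\ge1,
\]
because $A$ or $A\cup\{v\}$ is a nonempty proper subset of $V$.
\end{proof}

A \emph{$\{2,4\}$-graph} is a connected graph on $V$ in which every degree is two or four. Its edges decompose into cycles, where two parallel edges count as a cycle. Hence each of its blocks is Eulerian, and each cut vertex lies in exactly two blocks, with degree two in both. A \emph{crossing} is a vertex of degree four that is not a cut vertex.

\section{The Algorithm \alg}

We begin with the Eulerian graph. Let $H$ be a $\{2,4\}$-graph. At each vertex $v$ of degree four, fix two incident edges of smallest weight and call them the \emph{light edges of $v$}. Let $\ell(v)$ be their total weight, and let $h(v)$ be the total weight of the other two edges at $v$. Define
\[
\Delta(H)=\sum_{v:\ \deg_H(v)=4}\ell(v)\;-\sum_{v:\ \deg_H(v)=2}c(\delta_H(v)).
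\]
The next theorem does not use any triangle inequality. Its case $\theta=0$ corresponds to Theorem~3.1 of~\cite{Mom15}.

\begin{theorem}\label{thm:eul}
Let $x$ be feasible for the subtour LP and let $\theta\ge0$ be rational. In polynomial time one can find a $\{2,4\}$-graph $H$ that uses only edges of the support of $x$ and satisfies
\[
c(H)+\theta\,\Delta(H)\le1.5\,c(x).
\]
\end{theorem}

\begin{proof}
Let $m_v=\frac12\sum_{e\in\delta(v)}c(e)x_e$. We first compute a $1$-tree. We maintain an edge set $F$, a vertex set $W$, a point $z\in P$, and numbers $t_v$ for $v\notin W$. They define the affine function
\[
f(z)=c(z)+\theta\sum_{v\notin W}(t_v+m_v)\bigl(z(\delta(v))-2\bigr).
\]
Initially $z=x$, the set $F$ is the support of $x$, and $W=V$. We repeat the following two steps.
\begin{enumerate}
\item Replace $z$ by an extreme point that minimizes $f$ over all points of $P$ that vanish outside $F$ and satisfy $z(\delta(v))=2$ for $v\in W$. Replace $F$ by the support of $z$. Stop if $W=\emptyset$.
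\item Choose $v\in W$ with $|\delta(v)\cap F|\le3$. Let $t_v$ be the smallest weight of an edge in $\delta(v)\cap F$, and remove $v$ from $W$.
\end{enumerate}

The vertex in Step~2 exists by the counting argument of~\cite{SL07,KLS12}, which we include. Suppose that $W\ne\emptyset$ and that every vertex of $W$ has at least four edges in $F$. Let $L\subseteq\mathbb{R}^F$ be the span of the tight sets. Since $z>0$ on $F$, the sets of the chain in~(b) have distinct $z$-values in $\{1,\dots,n\}$, so $\dim L\le n$. Since $z$ is an extreme point, $L$ and the incidence vectors $\chi_v$ of the sets $\delta(v)\cap F$, $v\in W$, together span $\mathbb{R}^F$. Thus $|F|\le n+|W|$. On the other hand,
\[
2(|F|-n)=\sum_{v\in V}\ \sum_{e\in\delta(v)\cap F}(1-z_e)\ge2|W|.
\]
So both inequalities are equations. The first one shows that the vectors $\chi_v$, $v\in W$, are linearly independent modulo $L$. The second one shows that each $e\in F$ with an end outside $W$ has $z_e=1$, so that $\{e\}$ is tight and $\chi_v\in L$ for $v\notin W$. But $\sum_{v\in V}\chi_v$ is twice the incidence vector of the tight set $F$. Hence $\sum_{v\in W}\chi_v\in L$, a contradiction.

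The term that Step~2 adds to $f$ vanishes at the current point $z$, and this point is feasible in the next round. Thus $f(z)$ never increases. The final point is an extreme point of a face of $P$, so it is a $1$-tree $T$, and $f(T)\le c(x)$. All degrees in $T$ lie in $\{1,2,3\}$. Every edge of $T$ at $v$ has weight at least $t_v$. If $\deg_T(v)=3$, then $T$ contains all edges that $v$ had in $F$ when it left $W$, including one of weight $t_v$.

Let $Q$ be the set of vertices of odd degree in $T$. For every $Q$-correction $J$, the graph $H=T+J$ is a $\{2,4\}$-graph. The contribution of $v$ to $\Delta(H)$ is at most
\[
D_v(J)=\begin{cases}
t_v+c(\delta_J(v)) & \text{if }\deg_T(v)=3,\\
-t_v-c(\delta_J(v)) & \text{if }\deg_T(v)=1,\\
c(\delta_T(v))\,(\deg_J(v)-1) & \text{if }\deg_T(v)=2.
\end{cases}
\]
Each $D_v$ is an affine function of $J$, and in all three cases $D_v(x/2)=(t_v+m_v)(\deg_T(v)-2)$. We apply Lemma~\ref{lem:parity} to the linear part of $c(J)+\theta\sum_vD_v(J)$ and obtain $J$ with
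\[
c(H)+\theta\Delta(H)\le c(T)+\frac{c(x)}2+\theta\sum_vD_v(x/2)=f(T)+\frac{c(x)}2\le1.5\,c(x).\qedhere
\]
\end{proof}

The algorithm uses two rules. The first one removes a single crossing.

\begin{myrule}\label{rule:light}
Let $v$ be a crossing with light edges $av$ and $vb$. Replace these two edges by a new edge $ab$.
\end{myrule}

The second rule turns a $\{2,4\}$-graph $K$ into a tour, and it needs some preparation. Fix a directed Euler tour in each block of $K$. If a block contains $k\ge1$ crossings, then their $2k$ visits cut its tour into $2k$ \emph{segments}. There are two ways to color the segments alternately red and blue. For each coloring, define a graph on the $2k$ visits by joining the two ends of each red segment and the two visits of each crossing. This graph is a union of two perfect matchings, so it is bipartite. Fix a bipartition.

\begin{myrule}\label{rule:mark}
Given three bits $i,j,d$, mark ends of edges of $K$ as follows.
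\begin{enumerate}
\item In each block with a crossing, let $i$ select the coloring and let $j$ select a side of its bipartition. Call the visits on this side \emph{skipped}, and mark both edge ends at each skipped visit.
\item If exactly one end of a segment is skipped, orient the segment away from that end. Orient all other segments, and all blocks without crossings, along the fixed tour if $d=0$ and against it if $d=1$.
\item At each cut vertex, mark the end of the outgoing edge in each of its two blocks.
\end{enumerate}
Take an Euler tour of $K$ in which the two marked ends at each degree-four vertex form a visit. Delete these \emph{marked visits}.
\end{myrule}

Throughout the rest of the paper we use the constants
\[
\eta=\beta-1,\qquad \sigma=\frac12+\frac{2\beta-1}8,\qquad \tau=1+(2\beta-1)\sigma,\qquad \rho=\max\Bigl\{\frac12,\frac{\sigma\tau}{\sigma+\tau}\Bigr\}.
\]

\begin{center}
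\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm \alg}\\
\textbf{Input:} An instance $G$ of $\beta$-TSP. \quad\textbf{Output:} A Hamiltonian tour.
\begin{enumerate}
\item Solve the subtour LP and apply Theorem~\ref{thm:eul} with $\theta=\eta\rho/(1+2\eta\rho)$.
\item While two parallel edges can be deleted without disconnecting the graph, delete them. Let $H$ be the result. From now on, light edges, $\ell$, and $h$ refer to $H$.
\item For each vertex $v$ of degree four in $H$, set $g(v)=\sigma h(v)-(\tau-\sigma)\ell(v)$.
\item Set $K=H$. Consider the vertices with $g(v)>0$ in order of non-increasing $g(v)$. Apply Rule~\ref{rule:light} to $v$ if $v$ is a crossing of the current graph $K$ and both its light edges are still present.
\item Apply Rule~\ref{rule:mark} to $K$ for all eight values of $(i,j,d)$ and return the best tour.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{Proof of Theorem~\ref{thm:main}}

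We first verify that \alg\ returns a tour.

\begin{claim}\label{claim:valid}
Every degree-four vertex of $H$ that is incident to two parallel edges is a cut vertex. During Step~4, $K$ remains a $\{2,4\}$-graph, and a cut vertex remains a cut vertex.
\end{claim}

\begin{proof}
Step~2 preserves connectivity and parities, so $H$ is a $\{2,4\}$-graph. Any two parallel edges of $H$ form an edge cut. If one of their ends $v$ has degree four, then its other two edges lead to its own side of the cut. Hence $H-v$ is disconnected.

Suppose that Rule~\ref{rule:light} is applied to $v$. By induction $v$ is a crossing of $H$, so $a\ne b$ and no loop is created. The graph stays connected because $K-v$ is connected and $v$ keeps two edges. Only the degree of $v$ changes. Let $w$ be a cut vertex. Each of $a$ and $b$ either equals $w$ or lies in the component of $K-w$ that contains $v$. The new edge therefore does not join two components of $K-w$.
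\end{proof}

\begin{claim}\label{claim:tour}
For every $\{2,4\}$-graph $K$, the Euler tour required by Rule~\ref{rule:mark} exists, and the rule produces a Hamiltonian tour.
\end{claim}

\begin{proof}
Exactly one of the two visits of each crossing is skipped, so the tours of the blocks have the required form at the crossings. We splice them at the cut vertices, one vertex at a time. Since blocks and cut vertices form a tree, the two visits of the current cut vertex lie on different closed trails. Each of these visits has one marked end. Joining the two marked ends, and joining the two unmarked ends, merges the trails into one. In the end we have an Euler tour of $K$ in which every vertex has exactly one unmarked visit.
\end{proof}

All steps take polynomial time, and it remains to bound the weight. For a $\{2,4\}$-graph $K$, let $\varphi(v)=0$ if $v$ has degree two, $\varphi(v)=1/2$ if $v$ is a cut vertex, and $\varphi(v)=\sigma$ if $v$ is a crossing. Define
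\[
\Phi(K)=\sum_{ab\in E(K)}c(ab)\bigl(1+\eta\varphi(a)+\eta\varphi(b)\bigr).
\]

\begin{claim}\label{claim:mark}
For every $\{2,4\}$-graph $K$, the best of the eight tours produced by Rule~\ref{rule:mark} has weight at most $\Phi(K)$.
\end{claim}

\begin{proof}
Fix the three bits and let $\mu(e)$ be the number of marked ends of an edge $e$. Call a skipped visit \emph{critical} if a segment is oriented toward it. Both ends of such a segment are skipped. It is therefore blue, since a red segment has exactly one skipped end. The head of an edge is marked only if it is a critical visit.

Consider a critical visit, with its incoming blue edge $e$ and its outgoing red edge $e'$. The head of $e'$ is unmarked. The tail of $e$ is not critical, because a visit of a crossing is an end of only one blue segment. Hence no two critical visits share an edge.

We delete the critical visits first. Each deletion replaces a pair $e,e'$ by an edge of weight at most $\beta(c(e)+c(e'))$. Afterwards every edge has at most one marked end. So no two of the remaining marked visits share an edge, and deleting them costs at most one more factor $\beta$ on the edges with a marked end. In the resulting bound, the edges of $K$ have the following coefficients.
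\begin{itemize}
\item An edge $e$ that is not incident to a critical visit has $\mu(e)\le1$ and coefficient $1+\eta\mu(e)$.
\item The red edge $e'$ at a critical visit has $\mu(e')=1$ and coefficient at most $\beta^2=1+\eta\mu(e')+\eta\beta$.
\item The blue edge $e$ at a critical visit has coefficient $\beta^{\mu(e)}\le1+\eta\mu(e)+\eta^2$.
\end{itemize}

Now choose the bits uniformly at random. Flipping both $j$ and $d$ exchanges skipped and non-skipped visits of crossings, and it reverses all orientations. Hence each edge end at a degree-four vertex is marked with probability $1/2$. Ends at degree-two vertices are never marked.

For fixed $i$, a given visit of a crossing is critical for at most one of the four values of $(j,d)$. Indeed, $j$ must make both ends of its blue segment skipped, and $d$ must then orient this segment toward the visit. Each of the two edges at the visit is red for one value of $i$ and blue for the other. So the terms $\eta\beta$ and $\eta^2$ contribute at most $(\eta\beta+\eta^2)/8=\eta(\sigma-1/2)$ in expectation for each edge end at a crossing. The expected weight of the tour is thus at most $\Phi(K)$.
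\end{proof}

Since $\sigma>1/2$, Claim~\ref{claim:mark} alone does not give the factor $\beta$. The purpose of Step~4 is to lower the coefficient of the heavy edges at a crossing from $\sigma$ to $\rho$, at the price of the coefficient $2\rho$ for the light edges. Let
\[
\Psi(H)=c(H)+\eta\rho\sum_{v:\ \deg_H(v)=4}\bigl(h(v)+2\ell(v)\bigr).
\]

\begin{claim}\label{claim:greedy}
After Step~4 we have $\Phi(K)\le\Psi(H)$.
\end{claim}

\begin{proof}
Let $\varphi$ refer to the final graph $K$. Partition the degree-four vertices of $H$ into the set $N$ of vertices to which Rule~\ref{rule:light} was applied, the set $C$ of cut vertices of $K$, and the set $X$ of crossings of $K$.

Step~4 only removes edges of $H$. So every edge of $K$ is an edge of $H$, or it is an edge $ab$ that replaced the light edges $av,vb$ of some $v\in N$. In the second case $c(ab)\le\beta(c(av)+c(vb))$. This gives $c(av)$ the coefficient
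\[
\beta\bigl(1+\eta\varphi(a)+\eta\varphi(b)\bigr)=1+\eta\varphi(a)+\eta\bigl(1+\eta\varphi(a)+\beta\varphi(b)\bigr)\le1+\eta\varphi(a)+\eta\tau ,
\]
and symmetrically for $c(vb)$. We collect the terms by vertices and use $\varphi(v)=0$ for $v\in N$. With $\tau\ell(v)=\sigma(h(v)+\ell(v))-g(v)$ we get
\begin{equation}\label{eq:phi}
\Phi(K)\le c(H)+\eta\Bigl(\sum_{v\in C}\frac{h(v)+\ell(v)}2+\sum_{v\in X\cup N}\sigma\bigl(h(v)+\ell(v)\bigr)-\sum_{v\in N}g(v)\Bigr).
\end{equation}

Let $v\in X$ with $g(v)>0$. By Claim~\ref{claim:valid}, $v$ was a crossing when Step~4 considered it. Hence one of its light edges had already been removed by an application of Rule~\ref{rule:light} to the other end $w$ of that edge, and $g(w)\ge g(v)$. Each $w\in N$ removes two edges, so it is responsible for at most two such vertices $v$. Therefore
\[
\sum_{v\in X\cup N}g(v)\le3\sum_{v\in N}g(v).
\]
Let $\lambda=\sigma/(\sigma+\tau)$. Since $\tau-2\sigma=(4\beta^2-1)/8>0$, we have $\lambda\le1/3$. As $g$ is positive on $N$, it follows that $\sum_{N}g(v)\ge\lambda\sum_{X\cup N}g(v)$. After substituting this into~\eqref{eq:phi}, each $v\in X\cup N$ contributes
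\[
\sigma\bigl(h(v)+\ell(v)\bigr)-\lambda g(v)=\frac{\sigma\tau}{\sigma+\tau}\bigl(h(v)+2\ell(v)\bigr)\le\rho\bigl(h(v)+2\ell(v)\bigr).
\]
The same upper bound holds for $v\in C$, because $\rho\ge1/2$.
\end{proof}

Since $\sum_vc(\delta_H(v))=2c(H)$, every $\{2,4\}$-graph $H$ satisfies
\[
\Psi(H)=c(H)+\eta\rho\bigl(2c(H)+\Delta(H)\bigr)=(1+2\eta\rho)\bigl(c(H)+\theta\Delta(H)\bigr).
\]
By Theorem~\ref{thm:eul}, the graph computed in Step~1 thus has $\Psi\le1.5(1+2\eta\rho)\,\lp$. A deletion in Step~2 does not increase $\Psi$: it turns two degree-four vertices into degree-two vertices and leaves the edges at all other vertices unchanged. By Claims~\ref{claim:mark} and~\ref{claim:greedy}, the returned tour has weight at most $(1.5+3\eta\rho)\,\lp$.

We have $\sigma=(2\beta+3)/8$ and $\tau=(4\beta^2+4\beta+5)/8$, so
\[
\frac{\sigma\tau}{\sigma+\tau}=\frac{(2\beta+3)(4\beta^2+4\beta+5)}{16(2\beta^2+3\beta+4)} .
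\]
Hence $1.5+3\eta\rho=\max\{1.5\beta,\alpha(\beta)\}$. The fraction is at most $1/2$ if and only if $8\beta^3+4\beta^2-2\beta\le17$, that is, $(2\beta-1)(2\beta+1)^2\le16$. The left side is increasing for $\beta\ge1$, and at $\beta=1.195$ it equals $1.39\cdot3.39^2<15.98$. This proves Theorem~\ref{thm:main}.\qed

\medskip
For the comparison with the earlier bounds, let $\beta>1$. Since $\rho<\sigma$, our ratio is smaller than $\frac38(2\beta^2+\beta+1)$, which is smaller than $3\beta/4+3\beta^2/4$. Moreover, $\rho$ is non-decreasing in $\beta$ and smaller than $1.5$ at $\beta=5$. So for $\beta\le5$ the ratio is also smaller than $1.5+4.5(\beta-1)<4\beta$.

\subsection{Proof of Theorem~\ref{thm:classes}}

Suppose first that the support of $x$ has maximum degree at most three. Apply Theorem~\ref{thm:eul} with $\theta=0$, followed by Step~2 of \alg. In the resulting graph $H$, every degree-four vertex is incident to two parallel edges. By Claim~\ref{claim:valid}, $H$ has no crossing. Claim~\ref{claim:mark} then gives a tour of weight at most $\Phi(H)\le\beta c(H)\le1.5\beta c(x)$.

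Now suppose that the support is bipartite with sides $U$ and $W$. Then $n=x(E)=2|U|$. As in the algorithms for the bipartite TSP~\cite{FTKV98}, we control the degrees on one side by matroid intersection. The subsets of the support with exactly two edges at every vertex of $U$ are the bases of a partition matroid, and $x$ lies in its base polytope. By~(c) we find a $1$-tree $T$ in the support with $c(T)\le c(x)$ in which all vertices of $U$ have degree two.

Let $Q\subseteq W$ be the set of vertices of odd degree in $T$. Lemma~\ref{lem:parity} gives a $Q$-correction $J$ in the support with $c(J)\le c(x)/2$. After deleting its cycles, $J$ consists of vertex-disjoint paths whose ends are the vertices of $Q$.

Define a graph on $W$ as follows. For each $u\in U$ it has an edge between the two neighbors of $u$ in $T$, and for each path of $J$ it has an edge between the ends of the path. This graph is connected and all its degrees are even. Expanding one of its Euler tours gives an Euler tour of $T+J$. We keep one visit of each vertex:
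\begin{itemize}
\item for $u\in U$, the visit between its two edges in $T$;
\item for $w\in W$ on a path of $J$, the unique visit that uses an edge of $J$;
\item for any other vertex, an arbitrary visit.
\end{itemize}
Every edge of $T$ has a kept visit at its end in $U$, and every edge of $J$ has a kept visit at its end in $W$. Thus no two of the other visits are consecutive. Deleting them gives a tour of weight at most $\beta(c(T)+c(J))\le1.5\beta c(x)$.\qed

\section{Conclusion}

M\"omke's conjecture holds for $\beta\le1.195$, and for all $\beta$ given an optimal LP solution with bipartite or subcubic support. The general case remains open. A better shortcutting rule may well extend the range of $\beta$. The following example shows, however, that no bound in terms of the weight of a $\{2,4\}$-graph alone can cover all values of $\beta$.

\begin{proposition}\label{prop:limit}
For every $\beta\ge1$ there is an instance of $\beta$-TSP with a $\{2,4\}$-graph of weight $44$ in which every Hamiltonian tour has weight more than $2\beta^2$.
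\end{proposition}

\begin{proof}
Join two vertices $p,q$ by four paths $p\,a_i\,b_i\,q$. At each of the eight inner vertices $v$, attach a path $v\,v'\,v''$ with both edges doubled. This is a $\{2,4\}$-graph with $44$ edges. Give a pair of vertices the weight $1$, $2\beta$, or $\beta(2\beta+1)$ if its distance in this graph is one, two, or at least three, respectively. These weights satisfy the relaxed triangle inequality.

Suppose that a tour uses only pairs at distance at most two. It contains $v'\,v''\,v$ for each inner vertex $v$. The other neighbor of $a_i'$ is $p$ or $b_i$, and the other neighbor of $b_i'$ is $q$ or $a_i$. The edges $a_i'b_i$ and $b_i'a_i$ together would close a cycle of length six. So for each $i$ the tour contains $pa_i'$ or $qb_i'$. This uses up all four edge ends at $p$ and $q$. After renumbering, the tour therefore contains the path $p\,a_i'\,a_i''\,a_i\,b_i'\,b_i''\,b_i$ for $i=1,2$ and the path $q\,b_i'\,b_i''\,b_i\,a_i'\,a_i''\,a_i$ for $i=3,4$. The only possible second neighbor of $b_1$ is now $b_2$, which closes a cycle of length $13$. This is a contradiction, so every tour contains an edge of weight $\beta(2\beta+1)$.
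\end{proof}

A proof of the conjecture for large $\beta$ will thus have to use more of the structure of the LP solution, as the proof of Theorem~\ref{thm:classes} does.

\end{document}
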